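\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{examples}{Examples}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}_\g}
\newcommand{\dVol}{d\mathrm{Vol}_\g}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Wz}{Weitzenb\"ock}

\numberwithin{equation}{section}

\begin{document}

\title{Riemannian surfaces with torsion as limits of perforated locally-Euclidean surfaces: a short proof}
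\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupferman and Maor proved that a compact, oriented surface with a flat metric connection is a limit of locally-Euclidean surfaces with finitely many edge-dislocations. We give a short proof of their theorem. The torsion is divided into small pieces by a partition of unity, and each piece is moved into a hole by one integration along rays. The metric changes by a uniformly small amount and becomes locally Euclidean. The proof uses no triangulation, gluing or comparison geometry, and the maps that realize the convergence are inclusions.
\end{abstract}

\section{Introduction}

A \Wz\ manifold $(\N,\g,\nabla)$ consists of a Riemannian manifold and a flat connection that preserves the metric but may have torsion. Since the 1950s, such manifolds have served to describe solids with continuously-distributed dislocations, whose density is the torsion (see Bilby et al.\ \cite{BBS55}). A solid with finitely many edge-dislocations is described differently. Once the cores of the defects are removed, it is a locally-Euclidean surface with holes, and its Levi-Civita connection has trivial holonomy around every hole.

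To relate the two descriptions, Kupferman and Maor \cite{KM15} introduced a notion of convergence for \Wz\ manifolds. We state it for surfaces, in the form used in \cite{KM16}. All manifolds are connected.

\begin{definition}
\label{def:convergence}
Let $(\M_n,\g_n,\nabla_n)$ and $(\N,\g,\nabla)$ be compact, oriented \Wz\ surfaces with corners, with intrinsic distances $d_n$ and $d$, and let $p\in[2,\infty)$. The sequence converges to $(\N,\g,\nabla)$ with exponent $p$ if there are embeddings $F_n:\M_n\to\N$ with the following properties:
\begin{enumerate}
\item $\Vol(\N\setminus F_n(\M_n))\to0$.
\item $\dis F_n=\sup_{x,y\in\M_n}|d_n(x,y)-d(F_n(x),F_n(y))|\to0$.
\item With $\SO(\g,\g_n)$ denoting the orientation-preserving linear isometries between corresponding tangent planes,
\[
\int_{F_n(\M_n)}\dist^p\bigl(dF_n^{-1},\SO(\g,\g_n)\bigr)\,\dVol\to0 .
\]
\item $\N$ is covered by open sets $U$, each admitting a $\nabla$-parallel frame $E$ on $U$ and $\nabla_n$-parallel frames $E_n$ on $F_n^{-1}(U)$ for which
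\[
\int_{U\cap F_n(\M_n)}|(F_n)_\star E_n-E|_\g^p\,\dVol\to0 .
\]
\end{enumerate}
\end{definition}

Which \Wz\ surfaces are limits of locally-Euclidean ones? The main theorem of \cite{KM16} answers that all of them are. We prove it in the following form.

\begin{theorem}
\label{th:main}
Let $(\N,\g,\nabla)$ be a compact, oriented \Wz\ surface with corners, whose boundary is Lipschitz and possibly empty. There are compact locally-Euclidean surfaces $(\M_n,\g_n)$, with Levi-Civita connections $\nabla_n$, that converge to $(\N,\g,\nabla)$ in the sense of Definition~\ref{def:convergence} for every $p\in[2,\infty)$. Moreover:
\begin{enumerate}
\item[(i)] $\M_n$ is $\N$ with finitely many discs removed, $F_n$ is the inclusion, and the integrands in Items~3 and~4 tend to zero uniformly.
\item[(ii)] Along every loop in $\M_n$, the holonomies of $\nabla_n$ and $\nabla$ are conjugate. Thus $\nabla_n$ has trivial holonomy around every hole, and has trivial holonomy on all of $\M_n$ when $\nabla$ has trivial holonomy.
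\end{enumerate}
\end{theorem}

The statement in \cite{KM16} says simply that $\M_n$ has trivial holonomy. In dislocation theory, the flatness of $\nabla$ is understood as path-independence of parallel transport (see \cite[Section~1]{KO20}), and with this meaning Theorem~\ref{th:main} contains that statement. If flatness only means zero curvature, then the qualification in (ii) cannot be avoided by any construction, because trivial holonomy passes to the limit (Proposition~\ref{prop:holonomy}).

\begin{examples}\leavevmode
\begin{enumerate}
\item Declare any frame field on a compact surface to be orthonormal and parallel. This includes the annular sector and the torus of revolution considered in \cite{KM16}. The surfaces $\M_n$ then have trivial holonomy.
\item The truncated cone $ds^2+\frac14s^2d\vp^2$, with $s\in[1,2]$ and $\vp\in\R/2\pi\mathbb Z$, has a Levi-Civita connection of zero curvature whose holonomy contains the rotation by $\pi$. It is therefore not a limit of surfaces with trivial holonomy.
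\end{enumerate}
\end{examples}

The proof in \cite{KM16} (see also \cite{EKM20}) proceeds by gluing. It develops comparison estimates for $\nabla$-geodesics, triangulates $\N$ by such geodesics, and replaces each triangle by a flat one containing a pair of cone points. It then builds embeddings of the glued surfaces into $\N$ and estimates their distortion. Surfaces that are not simply connected are first cut into pieces. We know of no other proof of the theorem.

We keep the surface in place and perturb its parallel coframe until it is closed, which makes the metric locally Euclidean. Put holes of radius $r$ at spacing $h$. Each hole has to absorb an amount $O(h^2)$ of torsion, and this changes the coframe by $O(h^2/r)$. Walking around the holes changes distances by $O(r/h)$. Both errors vanish when $h^2\ll r\ll h$.

The ingredients have precedents. Dislocations are described through differential forms by Epstein and Segev \cite{ES14}. Kupferman and Olami \cite{KO20} approximate one-forms on a square by forms that are closed away from slits; their convergence is that of currents, and does not concern distances. Singular angular correctors appear in the recovery sequences of Garroni, Leoni and Ponsiglione \cite{GLP10} and of M\"uller, Scardia and Zeppieri \cite{MSZ14}. Closest to our approach is \cite{KM23}, where Kupferman and Maor adapt these correctors to construct closed coframes on perforated planar domains without gluing, in a regime whose limiting body is Euclidean. What we add is a corrector computed directly from the localized torsion, by the radial formula of the Poincar\'e lemma. It cancels the torsion exactly, for every metric and topology, so that no differential equation remains to be solved.

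Section~\ref{sec:forms} contains two elementary facts about vector-valued forms, which we use in Section~\ref{sec:Mn} to construct $\M_n$. Distances are estimated in Section~\ref{sec:metric}, and Section~\ref{sec:connection} concludes the proof. Appendix~\ref{sec:holonomy}, on which the proof does not depend, treats the holonomy of limits.

\section{Vector-valued forms on \Wz\ surfaces}
\label{sec:forms}

Since $\nabla$ is flat and metric, every point of $\N$ has a neighborhood with a parallel orthonormal frame $(e_1,e_2)$. The exterior derivative of a $T\N$-valued form is defined componentwise,
\[
d^\nabla(\alpha^1\otimes e_1+\alpha^2\otimes e_2)=d\alpha^1\otimes e_1+d\alpha^2\otimes e_2 .
\]
This does not depend on the frame, because two parallel frames differ by a locally constant matrix. A $T\N$-valued one-form is a field of endomorphisms of $T\N$, and we measure it in the operator norm. The identity $\id$ is such a form. Its components are the coframe dual to $(e_1,e_2)$, and its derivative is the torsion,
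\[
T=d^\nabla\id .
\]

\begin{proposition}
\label{prop:flat}
Let $\M\subset\N$ be a subsurface with corners, and let $A$ be a smooth field of invertible endomorphisms of $T\M$ with $d^\nabla A=0$. Then the metric $\g_A=\g(A\,\cdot,A\,\cdot)$ is locally Euclidean. A vector field $X$ along a curve is parallel for the Levi-Civita connection of $\g_A$ if and only if $AX$ is $\nabla$-parallel.
\end{proposition}

\begin{proof}
The components of $A$ in a parallel orthonormal frame are closed, so locally $A=du^1\otimes e_1+du^2\otimes e_2$. As $A$ is invertible, $(u^1,u^2)$ are local coordinates, and $\g_A=(du^1)^2+(du^2)^2$. Hence $X$ is parallel for $\g_A$ exactly when $du^1(X)$ and $du^2(X)$ are constant. These are the components of $AX$ in the frame $(e_1,e_2)$.
\end{proof}

In order to treat all points alike, we regard $\N$ as a compact domain in a Riemannian surface $(\hat\N,\g)$ without boundary. (The flow of an inward-pointing vector field embeds $\N$ in its own interior, and the metric extends by a partition of unity.) We write $\B(x,s)$ for open balls in $\hat\N$, while $d$ remains the intrinsic distance of $\N$. By compactness, there are constants $s_0,c,\Lambda>0$ such that for every $x\in\N$:
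\begin{enumerate}
\item[(a)] $\B(x,s_0)$ has Riemannian polar coordinates $(s,\vp)$, in which $\g=ds^2+J^2d\vp^2$ with $s/2\le J\le2s$. In particular, $\pi s^2/2\le\Vol\B(x,s)\le2\pi s^2$ for $s\le s_0$.
\item[(b)] If $0<ch\le s_0$, then $\B(x,ch)\cap\N$ contains a ball of radius $h$.
\item[(c)] $\B(x,s_0)\cap\N$ has a parallel orthonormal frame in which the components $T^1,T^2$ of $T$ extend to smooth two-forms on $\B(x,s_0)$ of norm at most $\Lambda$.
\end{enumerate}
Property (a) holds because $J/s\to1$ uniformly as $s\to0$, and (b) follows from the interior cone property of Lipschitz domains. For (c), cover $\N$ by finitely many open sets with such a frame and bounded extensions, and take $s_0$ smaller than a Lebesgue number of the cover.

The next proposition moves a localized piece of the torsion to a single point.

\begin{proposition}
\label{prop:primitive}
Let $q\in\N$ and $0<R\le s_0$, and let $\rho:\hat\N\to[0,1]$ be smooth with compact support in $\B(q,R)$. There is a smooth $T\N$-valued one-form $\alpha$ on $\N\setminus\{q\}$, vanishing outside $\B(q,R)$, such that
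\[
d^\nabla\alpha=\rho\,T
\qquad\text{and}\qquad
|\alpha|\le\frac{4\Lambda R^2}{s},
\]
where $s$ is the distance from $q$ in $\hat\N$.
\end{proposition}

\begin{proof}
Using (a) and (c) at $q$, write $\rho\,T^i=f^i\,ds\wedge d\vp$, where $|f^i|\le\Lambda J\le2\Lambda s$. Set
\begin{equation}
\label{eq:alpha}
\alpha^i=-\left(\int_s^Rf^i(t,\vp)\,dt\right)d\vp,\qquad i=1,2 .
\end{equation}
This form is smooth on $\B(q,R)\setminus\{q\}$, vanishes for $s$ near $R$, and satisfies $d\alpha^i=\rho\,T^i$. The integral is at most $\Lambda R^2$ in absolute value, and $|d\vp|=1/J\le2/s$. Take $\alpha=\alpha^1\otimes e_1+\alpha^2\otimes e_2$, extended by zero.
\end{proof}

\section{Construction of the locally-Euclidean surfaces $\M_n$}
\label{sec:Mn}

From now on, $C$ denotes constants independent of $n$. For $n\ge2$ so large that $(c+2)n^{-2}\le s_0$, set
\[
h=n^{-2},\qquad r=n^{-3},\qquad R=(c+1)h,
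\]
so that $h^2/r=r/h=1/n$.

Choose a maximal family of pairwise disjoint balls $\B(q,h)$, $q\in Q_n$, contained in $\N$. It is finite by (a). The larger balls $\B(q,R)$ cover $\N$: for $x\in\N$, the ball provided by (b) meets some $\B(q,h)$ by maximality, and then $x\in\B(q,R)$. Furthermore, a point $x\in\N$ lies in at most $4(c+2)^2$ of the balls $\B(q,R)$. This follows from the area bounds in (a), since the corresponding balls $\B(q,h)$ are disjoint subsets of $\B(x,(c+2)h)$.

Take smooth functions $\rho_q:\hat\N\to[0,1]$, compactly supported in $\B(q,R)$, whose sum is $1$ on $\N$. No bound on their derivatives is needed. Let $\alpha_q$ be the form that Proposition~\ref{prop:primitive} associates with $\rho_q$, and define
\[
D_q=\B(q,r),\qquad
\M_n=\N\setminus\bigcup_{q\in Q_n}D_q,\qquad
A_n=\id-\sum_{q\in Q_n}\alpha_q .
\]
The closed discs $\overline D_q$ are disjoint and lie in the interior of $\N$, so $\M_n$ is a compact surface with corners.

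\begin{proposition}
\label{prop:An}
On $\M_n$, the field $A_n$ is smooth and satisfies
\[
d^\nabla A_n=0\qquad\text{and}\qquad|A_n-\id|\le C/n .
\]
\end{proposition}

\begin{proof}
Each $\alpha_q$ is smooth on $\M_n$, and $d^\nabla A_n=T-\sum_q\rho_qT=0$. At a point of $\M_n$, at most $4(c+2)^2$ of the $\alpha_q$ are non-zero, and each has norm at most $4\Lambda R^2/r=4\Lambda(c+1)^2/n$.
\end{proof}

We discard finitely many $n$, so that $|A_n-\id|\le1/2$. Then $A_n$ is invertible and preserves orientation. By Proposition~\ref{prop:flat},
\[
\g_n=\g(A_n\,\cdot,A_n\,\cdot)
\]
is a locally-Euclidean metric on $\M_n$. Let $\nabla_n$ be its Levi-Civita connection, and let $F_n:\M_n\to\N$ be the inclusion.

\section{Convergence of distances}
\label{sec:metric}

\begin{proposition}
\label{prop:dis}
$\M_n$ is connected, and $\dis F_n\le C/n$.
\end{proposition}

\begin{proof}
Let $x,y\in\M_n$, and let $\gamma$ be a path in $\N$ from $x$ to $y$, of $\g$-length $\ell$. The discs $\overline D_q$ are at mutual distance at least $2h-2r\ge h$, so $\gamma$ meets at most $1+\ell/h$ of them.

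Follow $\gamma$ until it first meets one of the discs $\overline D_q$. Go along the shorter arc of $\partial D_q$ to the last point of $\gamma$ in $\overline D_q$, and continue along $\gamma$ in the same manner. This gives a path from $x$ to $y$ in $\M_n$. It uses at most one arc for each disc met by $\gamma$, and by (a) each arc has length at most $2\pi r$. Let $\delta_n$ be the intrinsic distance of $(\M_n,\g)$. Taking the infimum over $\gamma$, and using that $\N$ has finite diameter, we obtain
\[
d(x,y)\le\delta_n(x,y)\le d(x,y)+2\pi r\left(1+\frac{d(x,y)}{h}\right)\le d(x,y)+\frac Cn .
\]
By Proposition~\ref{prop:An}, the ratio of the $\g_n$-length to the $\g$-length of any path in $\M_n$ lies between $1-C/n$ and $1+C/n$. Since $\delta_n$ is uniformly bounded, $|d_n-\delta_n|\le C/n$, and the claim follows.
\end{proof}

\section{Convergence of the \Wz\ structures}
\label{sec:connection}

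\begin{proof}[Proof of Theorem~\ref{th:main}]
We check the four items of Definition~\ref{def:convergence}.
\begin{enumerate}
\item By (a), $\Vol D_q\le4n^{-2}\Vol\B(q,h)$. The balls $\B(q,h)$ are disjoint subsets of $\N$, so $\Vol(\N\setminus\M_n)\le4n^{-2}\Vol\N$.
\item This is Proposition~\ref{prop:dis}.
\item By the definition of $\g_n$, we have $A_n^{-1}\in\SO(\g,\g_n)$ and $|v-A_n^{-1}v|_{\g_n}=|A_nv-v|_\g$ for every tangent vector $v$. Since $dF_n^{-1}=\id$,
\[
\dist\bigl(dF_n^{-1},\SO(\g,\g_n)\bigr)\le|A_n-\id|\le C/n .
\]
\item Let $E$ be a $\nabla$-parallel orthonormal frame on an open set $U\subset\N$. By Proposition~\ref{prop:flat}, $E_n=A_n^{-1}E$ is a $\nabla_n$-parallel frame on $U\cap\M_n$, and by Proposition~\ref{prop:An}, $|E_n-E|_\g\le C/n$.
\end{enumerate}
The last two bounds are uniform, which gives the convergence for every $p$, as well as (i).

Finally, let $\Pi_n$ and $\Pi$ be the parallel transports of $\nabla_n$ and $\nabla$ along a loop in $\M_n$ based at $x$. Proposition~\ref{prop:flat} gives
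\[
\Pi_n=A_n(x)^{-1}\,\Pi\,A_n(x).
\]
For the loop $\partial D_q$ we have $\Pi=\id$, because $\overline D_q$ carries a $\nabla$-parallel frame. This proves (ii).
\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}
\item Each hole is an edge-dislocation, whose Burgers vector is the torsion assigned to it. Indeed, $A_n+\alpha_q$ extends smoothly to $\overline D_q$, with $d^\nabla(A_n+\alpha_q)=\rho_qT$. In the frame (c) at $q$, Stokes' theorem and \eqref{eq:alpha} therefore give
\[
\oint_{\partial D_q}A_n^i=\int_{D_q}\rho_qT^i-\oint_{\partial D_q}\alpha_q^i=\int_{\B(q,R)}\rho_qT^i=O(h^2).
\]
\item The sequence constructed here differs from that of \cite{KM16}. In terms of the spacing $h$, the holes there have size $O(h^2)$, the distortion is $O(h^{1-\e})$, and the frames converge in the mean. Here the holes have radius $h^{3/2}$, the distortion is $O(h^{1/2})$, and the frames converge uniformly. Neither the size of the holes nor the rate is part of the theorem.
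\end{enumerate}
\end{remarks}

\appendix
\section{Holonomy of the limit}
\label{sec:holonomy}

This appendix shows that the condition on $\nabla$ in Theorem~\ref{th:main}(ii) is necessary.

\begin{proposition}
\label{prop:holonomy}
Suppose that $(\M_n,\g_n,\nabla_n)$ converges to $(\N,\g,\nabla)$ in the sense of Definition~\ref{def:convergence}. If every $\nabla_n$ has trivial holonomy, then so does $\nabla$.
\end{proposition}

\begin{proof}
Identify $\M_n$ with $F_n(\M_n)$. Let $X_n$ be a $\nabla_n$-parallel vector field on $\M_n$ with $|X_n|_{\g_n}=1$, extended by zero to $\N$. Given $x\in\N$, take $U\ni x$, $E$ and $E_n$ as in Item~4. Choose $\e>0$ so that the $d$-ball of radius $4\e$ about $x$ lies in $U$, and let $V$ be the open $d$-ball of radius $\e$ about $x$.

Any two points of $V\cap\M_n$ are joined by a path in $\M_n$ of $\g_n$-length less than $2\e+\dis F_n$. This path stays within $d$-distance $3\e+2\dis F_n$ of $x$, so for large $n$ it lies in $U$. Hence $X_n=E_nv_n$ on $V\cap\M_n$, for a single vector $v_n\in\R^2$.

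By Items~1, 3 and~4, there are points $x_n\in V\cap\M_n$ at which the integrands of Items~3 and~4 both tend to zero. Evaluating $|E_nv_n|_{\g_n}=1$ at $x_n$ shows that $|v_n|$ stays bounded and bounded away from zero. Along a subsequence $v_n\to v\ne0$, and then $X_n\to Ev$ in $L^p(V)$ by Items~1 and~4.

Cover $\N$ by finitely many such sets $V$, and pass to a common subsequence. The local limits agree on overlaps, so they define a nowhere-vanishing $\nabla$-parallel vector field on $\N$. Together with its rotation by $\pi/2$, it forms a global parallel frame.
\end{proof}

\begin{thebibliography}{EKM20}

\bibitem[BBS55]{BBS55}
B.~A. Bilby, R.~Bullough and E.~Smith, \emph{Continuous distributions of dislocations: a new application of the methods of non-Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{231} (1955), 263--273.

\bibitem[EKM20]{EKM20}
M.~Epstein, R.~Kupferman and C.~Maor, \emph{Limits of distributed dislocations in geometric and constitutive paradigms}, in Geometric Continuum Mechanics, Birkh\"auser, 2020; arXiv:1902.02410.

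\bibitem[ES14]{ES14}
M.~Epstein and R.~Segev, \emph{Geometric aspects of singular dislocations}, Math. Mech. Solids \textbf{19} (2014); arXiv:1208.4215.

\bibitem[GLP10]{GLP10}
A.~Garroni, G.~Leoni and M.~Ponsiglione, \emph{Gradient theory for plasticity via homogenization of discrete dislocations}, J. Eur. Math. Soc. \textbf{12} (2010), 1231--1266.

\bibitem[KM15]{KM15}
R.~Kupferman and C.~Maor, \emph{The emergence of torsion in the continuum limit of distributed edge-dislocations}, J. Geom. Mech. \textbf{7} (2015), 361--387; erratum, arXiv:1701.08903.

\bibitem[KM16]{KM16}
R.~Kupferman and C.~Maor, \emph{Riemannian surfaces with torsion as homogenization limits of locally Euclidean surfaces with dislocation-type singularities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{146} (2016), 741--768; arXiv:1410.2909.

\bibitem[KM23]{KM23}
R.~Kupferman and C.~Maor, \emph{From Volterra dislocations to strain-gradient plasticity}, arXiv:2302.02368.

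\bibitem[KO20]{KO20}
R.~Kupferman and E.~Olami, \emph{Homogenization of edge-dislocations as a weak limit of de-Rham currents}, in Geometric Continuum Mechanics, Birkh\"auser, 2020; arXiv:1810.12359.

\bibitem[MSZ14]{MSZ14}
S.~M\"uller, L.~Scardia and C.~I. Zeppieri, \emph{Geometric rigidity for incompatible fields, and an application to strain-gradient plasticity}, Indiana Univ. Math. J. \textbf{63} (2014), 1365--1396.

\end{thebibliography}

\end{document}
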